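\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Av}{Av}
\newcommand{\I}{\Av^I}

\title{Enumerating 3421-Avoiding and 2431-Avoiding Involutions\\ using Dyck Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bean, Guttmann, and Pantone recently found the generating functions of the involutions avoiding $3421$ and of those avoiding $2431$, by solving systems of $16$ and $38$ equations produced by a computer search. We give short direct proofs of both formulas. The outermost arcs of an indecomposable involution form a primitive Dyck word, and for each of the two patterns we determine exactly how the other arcs can be inserted into that word. The generating functions can then be read off, with no functional equations in a catalytic variable and no machine computation.
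\end{abstract}

\section{Introduction}

We write a permutation of length $n$ as the word $\pi(1)\pi(2)\cdots\pi(n)$, and call it an \emph{involution} if $\pi^{-1}=\pi$. A word of distinct integers \emph{contains} a permutation $\beta$ if it has a subsequence whose entries are in the same relative order as those of $\beta$, and otherwise it \emph{avoids} $\beta$. Let $\I(\beta)$ be the set of involutions avoiding $\beta$. Its \emph{generating function} is $\sum_{\pi\in\I(\beta)}x^{|\pi|}$, where $|\pi|$ is the length of $\pi$ and the empty involution is included. Taking inverses shows that $\I(\beta)=\I(\beta^{-1})$.

Simion and Schmidt~\cite{SS} counted $\I(\beta)$ for every $\beta$ of length $3$. The patterns of length $4$ give eight different counting sequences, a classification completed by Jaggard~\cite{Jag}. The case $1234$ gives the Motzkin numbers~\cite{Reg}. Brignall, Huczynska, and Vatter~\cite{BHV} settled $2413$, and B\'ona, Homberger, Pantone, and Vatter~\cite{BHPV} settled $1342$ and $2341$. In 2026, Bean, Guttmann, and Pantone~\cite{BGP} settled two more cases by proving the following theorems.

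\begin{restatable}{theorem}{firsttheorem}\label{thm:3421}
The involutions avoiding $3421$ have generating function
\[
\frac{2-5x+x^{2}-2x^{3}+x(1-x)\sqrt{1-4x^{2}}}{2(1-x)(1-2x-x^{2}-2x^{3})}.
\]
\end{restatable}

\begin{restatable}{theorem}{secondtheorem}\label{thm:2431}
The involutions avoiding $2431$ have generating function
\[
\frac{1-2x-5x^2+8x^3+3x^4+2x^5+x^4\sqrt{1-4x^2}}{(1-x)(1-2x-6x^2+8x^3+8x^4+4x^5)}.
\]
\end{restatable}

Their proofs extend the Combinatorial Exploration framework~\cite{CE} to involutions. A computer search finds a recursive specification of each class by tilings. These specifications become systems of $16$ and $38$ equations with a catalytic variable, which are solved by algebraic elimination and the kernel method.

In this paper we prove both theorems by hand, from one decomposition. We draw an involution as a set of arcs and single out those that lie under no other arc. For an indecomposable involution these are recorded by a primitive Dyck word (Section~\ref{sec:frames}). Avoiding $3421$ means that the other arcs form $231$-avoiding blocks at height $1$ in this word (Section~\ref{sec:3421}). Avoiding $2431$ means that they all lie under the first arc, and that the entries under that arc avoid $132$ (Section~\ref{sec:2431}).

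Several ingredients come from earlier work. Encoding involutions by lattice paths is a special case of a bijection of Biane~\cite{Bia}, and the correspondence we use between Dyck words and sets of non-nested arcs is the standard one for $321$-avoiding involutions; see Deutsch, Robertson, and Saracino~\cite{DRS} and Barnabei, Bonetti, and Silimbani~\cite{BBS}. The work closest in method is that of Barnabei, Castronuovo, and Silimbani~\cite{BCS}. They reduce to indecomposable involutions and use Motzkin paths to count the involutions avoiding $4321$ and a second pattern of length $4$, which includes proper subclasses of both classes treated here. Lemma~\ref{lem:132} is a weighted form of the known block decomposition of $132$-avoiding involutions; see Guibert and Mansour~\cite{GM}. Finally, our decompositions were suggested by the systems in~\cite{BGP}, where the series for $\I(231)$ and $\I(132)$ already appear, but the proofs use nothing from that paper.

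\section{Enumerating the two classes}

\subsection{Arcs and frames}\label{sec:frames}

A \emph{Dyck word} is a word with equally many letters $U$ and $D$ in which no prefix has more $D$'s than $U$'s. A \emph{gap} is the space between two consecutive letters, and its \emph{height} is the number of $U$'s before it minus the number of $D$'s before it. A nonempty Dyck word is \emph{primitive} if all of its gaps have positive height. Put
\[
R=\sqrt{1-4x^2},\qquad C=\frac{1-R}{2x^2},\qquad L=\frac{1-x}{1-2x},
\]
so that $C=1+x^2C^2=1/(1-x^2C)$. Counted by length, Dyck words have generating function $C$ and primitive Dyck words have generating function $x^2C$. We also need two classical counts~\cite{SS}. The number of $132$-avoiding permutations of length $n$ is the Catalan number $[x^{2n}]C$. The number of $231$-avoiding involutions of length $n\ge1$ is $2^{n-1}$, so $\I(231)$ has generating function $L$.

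The \emph{sum} $\alpha\oplus\gamma$ of two permutations is $\alpha$ followed by a copy of $\gamma$ with larger values. The \emph{skew sum} $\alpha\ominus\gamma$ is a copy of $\alpha$ followed by $\gamma$, with the first part having the larger values. A nonempty permutation is \emph{indecomposable} if it is not a sum of two nonempty permutations, and \emph{skew indecomposable} if it is not a skew sum of two.

Each involution is uniquely a sum of indecomposable involutions. The patterns $3421$ and $2431$ are indecomposable, so a sum avoids either of them exactly when all of its summands do. Hence, for $\beta\in\{3421,2431\}$, the generating function of $\I(\beta)$ is
\begin{equation}\label{eq:sum}
F_\beta=\frac{1}{1-x-J_\beta},
\end{equation}
where $J_\beta$ counts the indecomposable members of length at least $2$.

An \emph{arc} of an involution $\pi$ is an interval $[a,b]$ with $a\le b$ and $\pi(a)=b$. Thus fixed points count as arcs, and each position is an endpoint of exactly one arc. An arc is \emph{inner} if it is contained in another arc, and \emph{outer} otherwise. We apply the same names to its endpoints. Every inner arc is contained in an outer arc.

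\begin{lemma}\label{lem:middle}
If $i<j<k$ and $\pi(i)>\pi(j)>\pi(k)$, then $j$ is inner.
\end{lemma}

\begin{proof}
If $j\le\pi(j)$, then $[j,\pi(j)]\subset[i,\pi(i)]$. Otherwise $[\pi(j),j]\subset[\pi(k),k]$.
\end{proof}

Now let $\pi$ be an indecomposable involution of length at least $2$. Any two consecutive positions lie in a common arc, and hence in a common outer arc. In particular, no fixed point is outer. Since no outer arc contains another, we can list the outer arcs as $[a_1,b_1],\dots,[a_m,b_m]$ with
\[
1=a_1<\dots<a_m\qquad\text{and}\qquad b_1<\dots<b_m.
\]
The \emph{frame} of $\pi$ is the word obtained by reading the outer positions from left to right, writing $U$ for each $a_t$ and $D$ for each $b_t$. The height of a gap is the number of outer arcs passing over it, which is positive. So the frame is a primitive Dyck word, and in particular $a_t<b_{t-1}$ for $2\le t\le m$. The inner positions of $\pi$ lie in the gaps of the frame.

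Conversely, take any primitive Dyck word and join its $t$th $U$ to its $t$th $D$ for each $t$. None of these arcs contains another, and every gap has an arc over it. If we insert further arcs, each contained in one of the original arcs, we therefore get an indecomposable involution whose frame is the given word. Figure~\ref{fig:frames} shows two examples.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7]
\begin{scope}
  \foreach \a/\b in {1/4,3/8,7/9} \draw[very thick] (\a,0) to[bend left=60] (\b,0);
  \draw[dashed] (5,0) to[bend left=70] (6,0);
  \foreach \p in {1,3,4,7,8,9} \fill (\p,0) circle (3pt);
  \foreach \p in {2,5,6} \draw[fill=white] (\p,0) circle (3pt);
  \foreach \p/\s in {1/U,3/U,4/D,7/U,8/D,9/D} \node at (\p,-0.55) {$\s$};
\end{scope}
\begin{scope}[xshift=11cm]
  \foreach \a/\b in {1/6,3/8,7/9} \draw[very thick] (\a,0) to[bend left=60] (\b,0);
  \draw[dashed] (2,0) to[bend left=60] (5,0);
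  \foreach \p in {1,3,6,7,8,9} \fill (\p,0) circle (3pt);
  \foreach \p in {2,4,5} \draw[fill=white] (\p,0) circle (3pt);
  \foreach \p/\s in {1/U,3/U,6/D,7/U,8/D,9/D} \node at (\p,-0.55) {$\s$};
\end{scope}
\end{tikzpicture}
\caption{The involutions $428165937\in\I(3421)$ (left) and $658421937\in\I(2431)$ (right). Both have frame $UUDUDD$. Inner positions are drawn hollow.}
\label{fig:frames}
\end{figure}

\subsection{Involutions avoiding 3421}\label{sec:3421}

\subsubsection{The structure}

By a \emph{block} in a gap we mean that the positions in that gap form an interval $I$ with $\pi(I)=I$. The entries of a block form an involution, possibly empty.

\begin{proposition}\label{prop:3421}
An indecomposable involution $\pi$ of length at least $2$ avoids $3421$ if and only if it is obtained from its frame by inserting a $231$-avoiding block into each gap of height $1$, and nothing into the other gaps.
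\end{proposition}

\begin{proof}
Suppose that $\pi$ avoids $3421$, and hence also $3421^{-1}=4312$. Let $[p,q]$ be an inner arc, contained in the outer arc $[a,b]$. Suppose that a second outer arc $[a',b']$ meets the interval $[p,q]$, so that $a'<q$ and $p<b'$.
\begin{itemize}
\item If $a<a'$, then $b<b'$, and the positions $a<a'<q<b$ carry the values $b,b',p,a$. These form $3421$.
\item If $a'<a$, then $b'<b$, and the positions $a<p<b'<b$ carry the values $b,q,a',a$. These form $4312$.
\end{itemize}
So $[a,b]$ is the only outer arc meeting $[p,q]$, which means that $[p,q]$ lies within a single gap, of height $1$. The inner positions therefore form blocks in gaps of height $1$. A block under $[a,b]$ is followed by the smaller entry $\pi(b)=a$, so it must avoid $231$.

Conversely, suppose that $\pi$ has the stated form and that positions $i<j<k<\ell$ carry $3421$. By Lemma~\ref{lem:middle}, $k$ is inner, so it belongs to a block $I$ lying under exactly one outer arc $[a,b]$. If $h$ is to the left of $I$ and $\pi(h)>\pi(k)$, then the arc $[h,\pi(h)]$ passes over $I$. Inner arcs stay within their blocks, so this arc is outer and $h=a$. Thus $i,j\in\{a\}\cup I$. Since $i<j$ we have $j\in I$, and then $\pi(i)<\pi(j)<b=\pi(a)$ gives $i\in I$. Now $i,j,k$ carry a $231$ inside $I$, a contradiction.
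\end{proof}

\subsubsection{The generating function}

A primitive Dyck word factors uniquely as $Uv_1\cdots v_rD$, with $r\ge0$ and each $v_t$ primitive, and it then has $r+1$ gaps of height $1$. Proposition~\ref{prop:3421} gives
\begin{equation}\label{eq:J3421}
J_{3421}=\sum_{r\ge0}x^2(x^2C)^rL^{r+1}=\frac{x^2L}{1-x^2CL}.
\end{equation}

\firsttheorem*

\begin{proof}
Substituting \eqref{eq:J3421} into \eqref{eq:sum} and using $2x^2C=1-R$, we get
\[
(1-x)F_{3421}=1+\frac{2x^2}{(1-x)R+(1-3x-2x^2)}.
\]
Let $P=1-2x-x^2-2x^3$. Since $(1-x)^2R^2-(1-3x-2x^2)^2=4xP$, rationalizing the denominator gives
\[
(1-x)F_{3421}=1+\frac{x\bigl((1-x)R-1+3x+2x^2\bigr)}{2P}
=\frac{2-5x+x^2-2x^3+x(1-x)R}{2P}.\qedhere
\]
\end{proof}

\subsection{Involutions avoiding 2431}\label{sec:2431}

\subsubsection{The structure}

\begin{proposition}\label{prop:2431}
Let $\pi$ be an indecomposable involution of length at least $2$, and let $c=\pi(1)$. Then $\pi$ avoids $2431$ if and only if
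\begin{enumerate}
\item[(i)] every inner arc is contained in $[1,c]$, and
\item[(ii)] the word $\pi(2)\cdots\pi(c-1)$ avoids $132$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $\pi$ avoids $2431$. Condition (ii) holds because the word in question is followed by $\pi(c)=1$. If (i) fails, there is an inner arc $[p,q]$ with $q>c=b_1$. Choose $t\ge2$ with $b_{t-1}<q<b_t$. An outer arc containing $[p,q]$ has index at least $t$, so $a_t<p$. The positions $a_{t-1}<a_t<p<b_t$ carry the values $b_{t-1},b_t,q,a_t$. These form $2431$ because $a_t<b_{t-1}<q<b_t$, a contradiction.

Conversely, suppose that (i) and (ii) hold and that positions $i<j<k<\ell$ carry $2431$. By Lemma~\ref{lem:middle}, $k$ is inner, so $k<c$ and $\pi(k)<c$ by (i). As $\pi(i)<\pi(k)<\pi(1)$, we have $i>1$. Now $i,j,k$ carry a $132$ that contradicts (ii).
\end{proof}

\subsubsection{The generating function}

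A permutation $\sigma$ is uniquely a skew sum $\sigma_1\ominus\dots\ominus\sigma_s$ of skew indecomposable \emph{components}. Write $s(\sigma)=s$, with $s=0$ for the empty permutation. A \emph{cut} of $\sigma$ is a place in its word, possibly at either end, such that each entry before it exceeds each entry after it. There are exactly $s(\sigma)+1$ cuts.

\begin{lemma}\label{lem:132}
Let $B$ be the generating function of $\I(132)$. Then
\[
\sum_{\sigma\in\I(132)}x^{|\sigma|}u^{s(\sigma)}=\frac{1+uxB}{1-u^2x^2C}
\qquad\text{and}\qquad B=\frac{1-xC}{1-2x}.
\]
\end{lemma}

\begin{proof}
Since $132$ is skew indecomposable, $\sigma$ avoids it exactly when all of its components do. In a $132$-avoiding permutation the place just after the maximum is a cut. So the possible components are precisely the permutations $\alpha\oplus1$ with $\alpha$ avoiding $132$.

The inverse of $\sigma$ is $\sigma_s^{-1}\ominus\dots\ominus\sigma_1^{-1}$, so $\sigma$ is an involution exactly when $\sigma_{s+1-t}=\sigma_t^{-1}$ for all $t$. As $132^{-1}=132$, we may choose the first $\lfloor s/2\rfloor$ components freely, and each contributes $u^2x^2C$ together with its inverse. If $s$ is odd, there is also a middle component $\alpha\oplus1$ with $\alpha\in\I(132)$, which contributes $uxB$. This proves the first formula.

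Setting $u=1$ gives $B=C(1+xB)$, so $B=C/(1-xC)$. The second formula follows because $(1-xC)^2=(1-2x)C$.
\end{proof}

We now count the involutions in Proposition~\ref{prop:2431}. A primitive Dyck word that begins with exactly $r+1$ letters $U$ factors uniquely as $U^{r+1}Dv_1D\cdots v_rD$, where $v_1,\dots,v_r$ are arbitrary Dyck words. Such words have generating function $x^2(x^2C)^r$.

An involution with such a frame satisfies (i) exactly when all of its inner positions come between the first $U$ and the first $D$. It is therefore specified by the frame, the involution $\sigma$ formed by the inner positions, and a shuffle of those positions with the $r$ letters $U$ that follow the first. All such choices are possible.

The word $\pi(2)\cdots\pi(c-1)$ is the corresponding shuffle of a copy of $\sigma$, with values below $c$, and the increasing sequence $b_2,\dots,b_{r+1}$, with values above $c$. These $r$ large entries can only play the role of the $3$ in a $132$, and one of them does so exactly when it is not at a cut of $\sigma$. So (ii) holds if and only if $\sigma$ avoids $132$ and all $r$ large entries sit at cuts of $\sigma$. If $s=s(\sigma)$, there are $\binom{r+s}{s}$ ways to distribute them among the cuts, and
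\[
\sum_{r\ge0}\binom{r+s}{s}x^2(x^2C)^r=\frac{x^2}{(1-x^2C)^{s+1}}=x^2C^{s+1}.
\]
Summing over $\sigma$ by Lemma~\ref{lem:132} with $u=C$, we obtain
\[
J_{2431}=\frac{x^2C(1+xBC)}{1-x^2C^3}.
\]
To simplify this, use $x^2C^2=C-1$ to get $RC=C-2x^2C^2=2-C$, and then
\[
1+xBC=\frac{(1-x)(2-C)}{1-2x}=LRC,\qquad
\frac{1-x^2C^3}{C}=2-C-x^2C=(R-x^2)C.
\]
Hence
\begin{equation}\label{eq:J2431}
J_{2431}=\frac{x^2L}{1-x^2/R}.
\end{equation}

\secondtheorem*

\begin{proof}
Substituting \eqref{eq:J2431} into \eqref{eq:sum}, we get
\[
(1-x)F_{2431}=1+\frac{x^2R}{(1-2x-x^2)R-x^2(1-2x)}.
\]
Let $Q=1-2x-6x^2+8x^3+8x^4+4x^5$. Since $R^2=(1-2x)(1+2x)$, we have
\[
(1-2x-x^2)^2R^2-x^4(1-2x)^2=(1-2x)Q.
\]
Rationalizing the denominator therefore gives
\begin{align*}
(1-x)F_{2431}&=1+\frac{x^2(1+2x)(1-2x-x^2)+x^4R}{Q}\\
&=\frac{1-2x-5x^2+8x^3+3x^4+2x^5+x^4R}{Q}.\qedhere
\end{align*}
\end{proof}

\section{Concluding remarks}

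Equations \eqref{eq:sum}, \eqref{eq:J3421}, and \eqref{eq:J2431} put the two generating functions in the same form,
\[
\left(1-x-\frac{x^2L}{1-x^2G}\right)^{-1},
\]
with $G=CL$ for $3421$ and $G=1/R=\sum_{n\ge0}\binom{2n}{n}x^{2n}$ for $2431$. This makes the two classes easy to compare. Since $\binom{2n}{n}\le2^{2n-1}$ for $n\ge1$, we have $1/R\le L\le CL$ coefficient by coefficient. So in every length there are at least as many involutions avoiding $3421$ as avoiding $2431$. For lengths $0$ through $8$ the counts are
\[
1,1,2,4,10,25,66,173,460\qquad\text{and}\qquad 1,1,2,4,10,24,62,154,396,
\]
in agreement with the OEIS entries A230555 and A230551.

Both of our arguments work because the inner arcs are confined to a simple part of the frame. We know of no such restriction for $1324$ or $4231$, the two patterns of length $4$ for which~\cite{BGP} leaves the enumeration open.

\end{document}
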